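\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\h}{\hbar}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{defn}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Optimal lower bounds for integrable eigenfunctions]{Optimal lower bounds for $L^p$ norms of eigenfunctions of integrable Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toth and Zelditch proved that a quantum integrable Laplacian with non-degenerate singularities, other than that of a flat torus, has joint eigenfunctions with $\|\phi\|_{L^p}\ge C(\epsilon)\lambda^{\frac{p-2}{4p}-\epsilon}$. We remove the $\epsilon$. We also find the optimal bounds when nothing is assumed about the singularities: unless the metric is flat, a positive proportion of the joint eigenfunctions satisfy $\|\phi\|_{L^p}\ge c\lambda^{\frac16-\frac2{3p}}$ for $4<p\le\infty$ and $\|\phi\|_{L^4}\ge c(\log\lambda)^{1/4}$. All these rates are attained in every dimension, and for $p<4$ there need be no growth at all.
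\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We determine how slowly the $L^p$ norms of the eigenfunctions
$$\Delta\phi_i=\lambda_i^2\phi_i,\qquad \langle\phi_i,\phi_j\rangle=\delta_{ij},\qquad 0=\lambda_0\le\lambda_1\le\cdots$$
can grow on a non-flat manifold with integrable Laplacian. Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. We call $\Delta$ {\it quantum completely integrable} (QCI) if there are self-adjoint classical pseudodifferential operators $P_1,\dots,P_n$ of order one, commuting with each other and with $\Delta$, whose principal symbols $p_j$ have no common zero on $T^*M-0$ and have independent differentials on a dense set. The choice $P_1=\sqrt\Delta$ is allowed but not required. The moment map $\PP=(p_1,\dots,p_n)$ generates a Hamiltonian action $\Phi_t$ of $\R^n$. From now on $\{\phi_i\}$ is an arbitrary orthonormal basis of joint eigenfunctions of $\Delta$ and $P=(P_1,\dots,P_n)$, and $P\phi_i=\mu_i\phi_i$ with $\mu_i\in\R^n$.

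Toth and Zelditch \cite{TZ1,TZ2} showed that a QCI manifold with uniformly bounded eigenfunctions is flat, provided that the number of orbits in a level of $\PP$ is bounded. In \cite{TZ3} they assumed that the singularities of $\PP$ are non-degenerate in the sense of Eliasson (see \S\ref{ND}). For every such $(M,g)$ other than a flat torus they obtained a sequence with
\begin{equation}\label{TZ}
\|\phi_i\|_{L^p}\ge C(\epsilon)\,\lambda_i^{\frac{p-2}{4p}-\epsilon},\qquad 2<p\le\infty .
\end{equation}
For $p=\infty$ the exponent is $\frac14-\epsilon$. The later general results known to us, such as \cite{GT,WX}, are upper bounds. Our first theorem needs no hypothesis on the singularities or on the number of orbits.

\begin{theo}\label{GEN}
Suppose that $\Delta$ is QCI and that $(M,g)$ is not flat. Then there are $c>0$ and a set of indices $i$ of positive lower density for which
$$\left\{\begin{array}{l}
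\|\phi_i\|_{L^\infty}\ge c\,\lambda_i^{1/6},\\[4pt]
\|\phi_i\|_{L^p}\ge c\,\lambda_i^{\frac16-\frac2{3p}}\quad(4<p<\infty),\\[4pt]
\|\phi_i\|_{L^4}\ge c\,(\log\lambda_i)^{1/4}.
\end{array}\right.$$
\end{theo}

Under the hypotheses of \cite{TZ3} we reach the endpoint of (\ref{TZ}).

\begin{theo}\label{NDG}
Suppose that $\Delta$ is QCI, that all singular points of $\PP$ are non-degenerate, and that $(M,g)$ is not a flat torus. Then there are $c>0$ and a subsequence along which
$$\|\phi_i\|_{L^p}\ge c\,\lambda_i^{\frac{p-2}{4p}}\qquad\text{for all }2\le p\le\infty .$$
\end{theo}

Neither theorem can be improved, for any $p$ or in any dimension.

\begin{theo}\label{SHARP}
For every $n\ge2$ there are non-flat QCI metrics of each of the following kinds. The bounds hold for all normalized joint eigenfunctions with $\lambda\ge2$.

{\rm(a)} A metric on $T^n$ with non-degenerate singularities and $\|\phi\|_{L^p}\le C\lambda^{\frac{p-2}{4p}}$ for $2\le p\le\infty$.

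{\rm(b)} For any given $p_0>4$, a real analytic metric on $T^n$ with $\|\phi\|_{L^p}\le C_p\lambda^{\frac16-\frac2{3p}}$ for $p_0\le p\le\infty$.

{\rm(c)} A metric on $S^2\times T^{n-2}$ with $\|\phi\|_{L^4}\le C(\log\lambda)^{1/4}$, and $\|\phi\|_{L^p}\le C_p$ for $p<4$.
\end{theo}

In particular (\ref{TZ}) fails for every $p>2$ if non-degeneracy is dropped. Part (a) is of the kind anticipated in \cite{TZ2,TZ3}.

The geometric input for the lower bounds is the following lemma. A {\it caustic point} is a regular point $z$ of $\PP$ at which the Lagrangian plane $L_z=\ker d\PP_z$ contains a non-zero vertical vector.

\begin{lem}\label{GEOM}
{\rm(i)} If $(M,g)$ is not flat, there is a caustic point.

{\rm(ii)} If all singular points are non-degenerate and $(M,g)$ is not a flat torus, there is a compact elliptic orbit of dimension $n-1$.
\end{lem}

Part (i) is a variant of the argument of \cite{TZ1}, and like it rests on the theorem of Burago and Ivanov \cite{BI}. The existence of {\it some} singular orbit was proved in \cite{TZ3}. To find an elliptic one we express the mean Maslov index of the geodesic flow, an invariant going back to Ruelle \cite{Ru}, as a positive multiple of the volume of the elliptic locus minus that of the hyperbolic locus. The opposite signs of the two local contributions were found by Foxman and Robbins \cite{FR}, and a related formula for toric domains is due to Hutchings \cite{Hu}.

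The analytic input for Theorem \ref{NDG} sharpens the blow-up lemma of \cite{TZ3}. It makes no assumption on the projection of the orbit to $M$.

\begin{lem}\label{BLOW}
Suppose that all singular points of the level $\PP^{-1}(b)$ are non-degenerate, and that it contains an orbit $O$ of dimension $n-k$. Then for each large $\lambda$ there is an $i$ with $\mu_i=\lambda b+{\mathcal O}(1)$ such that
$$\|\phi_i\|_{L^p}\ge c\,\lambda_i^{\frac{k(p-2)}{4p}}(\log\lambda_i)^{-n/2}\qquad\text{for all }2\le p\le\infty.$$
If $O$ is compact and elliptic, the same holds without the logarithm.
\end{lem}

Theorem \ref{NDG} is immediate from Lemmas \ref{GEOM}(ii) and \ref{BLOW}. A loss of only a power of $\log\lambda$ at hyperbolic orbits was predicted at the end of \cite{TZ3}; we do not claim that the power $n/2$ is optimal. It was also conjectured in \cite{TZ3} that a stable elliptic closed geodesic always forces growth at the rate $\lambda^{(n-1)/4}$, the rate found by Donnelly \cite{Do} for certain metrics with a circle action. Lemma \ref{BLOW} gives the following case of this conjecture.

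\begin{cor}\label{ELL}
Suppose that $\Delta$ is QCI with non-degenerate singularities, and that the linear Poincar\'e map of some closed geodesic has $2n-2$ distinct eigenvalues of modulus one. Then $\|\phi_i\|_{L^\infty}\ge c\lambda_i^{(n-1)/4}$ along a subsequence.
\end{cor}

We end the introduction with the main difficulties. The exponents in Theorem \ref{GEN} are those of the Airy function, and are classical for oscillatory integrals with a fold caustic (see \cite{Du}). The idea of relating norms of modes to singularities of projections of tori is developed in \cite{TZ2}. Here the caustic may be arbitrarily degenerate, and we replace normal forms by a duality argument which uses only the size of the caustic set. In Theorem \ref{NDG} the danger is tunnelling between the elliptic orbit and the other components of its level, which may carry unboundedly many eigenfunctions. We control it by a bound on clusters in the joint spectrum (Proposition \ref{COUNT}). As in \cite{TZ3}, the commuting operators are essential: we prove nothing for metrics which are only classically integrable, and we do not settle the conjecture on elliptic geodesics for general metrics.

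\section{Geometry of the Liouville foliation}

We write $X_f=f_\xi\cdot\partial_x-f_x\cdot\partial_\xi$ for the Hamilton field of $f$, $H=|\xi|_g$, and $G^t$ for the flow of $X_H$. The {\it rank} of a point is the rank of $d\PP$ there, which is the dimension of its orbit. The map $\PP:T^*M-0\to\R^n-0$ is homogeneous and proper, so each component of a regular level is a torus. Since $\PP\circ G^t=\PP$, we have $dG^t(L_z)=L_{G^tz}$ at regular points.

\subsection{Caustics: proof of Lemma \ref{GEOM}(i)}

Suppose that there is no caustic point. For regular $z$, the plane $L_z$ then defines a Lagrangian family of Jacobi fields along the geodesic of $z$, no non-trivial member of which ever vanishes. By Jacobi's criterion this geodesic has no conjugate points. Regular points are dense, and having conjugate points is an open condition, so $(M,g)$ has no conjugate points. By Sard's theorem there is a non-empty regular level. Any of its tori is mapped to $M$ by a local diffeomorphism, hence by a covering. A Riemannian torus without conjugate points is flat \cite{BI}, so $g$ is flat. \qed

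\medskip
Caustic points are stable and abundant, in the following sense.

\begin{lem}\label{CAUS}
Let $z_0=(x_0,\xi_0)$ be a caustic point and $b_0=\PP(z_0)$. In suitable coordinates on $M$, the map $(\PP,\xi)$ identifies a neighbourhood of $z_0$ with a product $B\times W$ of balls centred at $b_0$ and $\xi_0$, and its inverse has the form $x=\nabla_\xi S(b,\xi)$ with $S$ smooth. Moreover:

{\rm(a)} For each small $\tau>0$ there is a neighbourhood $V$ of $z_0$ such that, for every $z\in V$, some $G^tz$ with $|t|<\tau$ is a caustic point.

{\rm(b)} For each ball $W_1\subset W$ about $\xi_0$ there is a ball $B_1$ about $b_0$ such that, uniformly for $b\in B_1$ and small $\rho$, the ball $W_1$ contains $\asymp\rho^{1-n}$ disjoint balls of radius $\rho$ at whose centres $\nabla^2_\xi S(b,\cdot)$ is singular.
\end{lem}

\begin{proof}
Choose the first coordinate $x_1$ so that the graph of $dx_1$ passes through $z_0$ transversally to $L_{z_0}$. This graph is $\{\xi=\xi_0\}$, so $(\PP,\xi)$ is a local diffeomorphism. The function $S$ exists because the levels are Lagrangian.

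The plane $L_z$ is $\{\delta x=A\,\delta\xi\}$ with $A=\nabla_\xi^2S$, so caustic points are the zeros of $\det A$. Along the flow of $E=H^2/2$, the linearized Hamilton equations give
\begin{equation}\label{RIC}
\dot A=E_{\xi\xi}+E_{\xi x}A+AE_{x\xi}+AE_{xx}A .
\end{equation}
Thus $\dot A$ is positive definite on $\ker A$. For small $\tau$ the matrices $A(G^{\pm\tau}z_0)$ are therefore invertible and have different signatures. This persists for $z$ near $z_0$, which proves (a).

On the level $b$, parametrized by $\xi$, the field $X_H$ does not vanish and depends smoothly on $b$. Take a small $(n-1)$-disc through $\xi_0$ transversal to it, and a small $\tau$. For $b$ near $b_0$ the flow box over this disc lies in a fixed compact subset of $W_1$, and its parametrization is uniformly bi-Lipschitz. Applying (a) to a maximal $C\rho$-separated subset of the disc gives (b).
\end{proof}

\subsection{Non-degenerate singular points}\label{ND}

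Let $z$ have rank $r=n-k$ and orbit $O$. The combinations of the $p_j$ which are critical at $z$ form a $k$-dimensional space. Their Hessians descend to the $2k$-dimensional symplectic space $(T_zO)^\perp/T_zO$.

\begin{defn}
The point $z$ is {\it non-degenerate} if these Hessians form a Cartan subalgebra of the Lie algebra of quadratic forms.
\end{defn}

By Williamson's theorem, in suitable linear symplectic coordinates $w=(y,\eta)\in\R^{2k}$ this subalgebra has a basis $q_1,\dots,q_k$ made of blocks of three kinds:
\begin{itemize}
\item elliptic: $y_j^2+\eta_j^2$;
\item hyperbolic: $y_j\eta_j$;
\item complex hyperbolic: the pair $y_j\eta_j+y_{j+1}\eta_{j+1}$, \ $y_j\eta_{j+1}-y_{j+1}\eta_j$.
\end{itemize}
We call $z$ and $O$ {\it elliptic} if all blocks are elliptic. Regular points are included below as the case $k=0$.

Let $b=\PP(z)$. After an invertible linear change of the $P_j$, the Darboux--Carath\'eodory theorem gives symplectic coordinates $(\theta,I)\in\R^{2r}$, $w\in\R^{2k}$, centred at $z$, in which
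$$p_j-b_j=I_j\quad(j\le r),\qquad p_{r+j}-b_{r+j}=f_j(I,w)\quad(j\le k),$$
with $f_j(0,w)=q_j(w)+{\mathcal O}(|w|^3)$. Let $f_{\rm e}$ be the sum of the elliptic $f_j$. Let $f_{\rm h}$ be the sum of the hyperbolic ones and of the first member of each complex hyperbolic pair. Put $\Gamma=\sum(y_j^2-\eta_j^2)$, summed over the non-elliptic indices. At $I=0$ we have $X_{f_{\rm h}}\Gamma=2\sum(y_j^2+\eta_j^2)+{\mathcal O}(|w|^3)$, with the sum over the same indices. Hence
\begin{equation}\label{PSI}
\Psi(w):=(f_{\rm e}+X_{f_{\rm h}}\Gamma)\big|_{I=0}\ \ge\ \tfrac12|w|^2
\end{equation}
on a sufficiently small chart $U=\{|\theta|,|I|,|w|<4\epsilon\}$. We call $U$ an {\it adapted chart}. The set $\{I=0,w=0\}$ in $U$ is contained in $O$.

\begin{lem}\label{LEVEL}
{\rm(a)} Every point of $\PP^{-1}(b)\cap U$ with $w\ne0$ has rank greater than $r$. If $z$ is elliptic there is no such point.

{\rm(b)} A level whose singular points are all non-degenerate consists of finitely many orbits.
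\end{lem}

\begin{proof}
On the level, $I=0$ and $f_{\rm e}=0$, so $X_{f_{\rm h}}\Gamma\ge|w|^2/2$. Thus for $w\ne0$ the field $X_{f_{\rm h}}$ is independent of the fields $X_{I_j}=\partial_{\theta_j}$. In the elliptic case $\Gamma=0$, which forces $w=0$. This proves (a).

Take a point of the level with $0<|w|<\epsilon$ and follow the flow of $f_{\rm h}$, using the flows of the $I_j$ to keep $\theta=0$. If $|w|$ stayed below $\epsilon$ for all times, then $\Gamma$ would be bounded and strictly increasing, with $\int|w|^2dt<\infty$. Both its limits would then be $0$, which is absurd. So the orbit of the point meets the compact set $\PP^{-1}(b)\cap\{\theta=0,|w|=\epsilon\}$, on which the rank exceeds $r$. It follows by compactness and downward induction on $r$ that a compact subset of the level on which the rank is at least $r$ meets only finitely many orbits.
\end{proof}

\subsection{Elliptic orbits: proof of Lemma \ref{GEOM}(ii)}

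\subsubsection{Flat manifolds}
We first show that under the non-degeneracy assumption a flat $M$ is a torus. Lift $\PP$ to a flat torus covering $M$. Since almost every geodesic there is dense, the lift depends only on $\xi\in\R^n$. So through each point passes an $n$-manifold on which $\PP$ and its rank are constant. By Lemma \ref{LEVEL}(a) there is no singular point, and $\xi\mapsto\PP(\xi)$ is locally injective. A non-trivial deck transformation $x\mapsto Ax+v$ of $\R^n\to M$ has no fixed point, so the orthogonal matrix $A$ fixes some $\xi_0\ne0$. Since $\PP(A\xi)=\PP(\xi)$, injectivity near $\xi_0$ gives $A=\mathrm{Id}$. Thus $M$ is a flat torus.

We may therefore assume that $g$ is not flat, so that there is a caustic point.

\subsubsection{The Maslov form}
The Levi-Civita connection and an orthonormal frame give linear symplectic coordinates $(\delta x,\delta\xi)$ on $T_z(T^*M)$. For a Lagrangian plane $L$ spanned by the columns of the matrices $(\delta x,\delta\xi)$, the matrix
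$${\mathcal W}(L)=(\delta\xi+i\,\delta x)(\delta\xi-i\,\delta x)^{-1}$$
is unitary, and its determinant does not depend on the frame. On the regular set we define the closed one-form
$${\mathfrak m}=d\arg\det{\mathcal W}(L_z)=2\,d\arg\det(\delta\xi+i\,\delta x).$$
The multiplicity of $1$ as an eigenvalue of ${\mathcal W}(L)$ is the dimension of the vertical part of $L$. Along a geodesic the eigenvalues pass through $1$ only in the positive direction, by the positivity in (\ref{RIC}). This gives the usual Sturm estimate (see \cite{Ar})
\begin{equation}\label{STURM}
\Big|\int_0^T{\mathfrak m}(X_H)(G^tz)\,dt-2\pi N_T(z)\Big|\le C_n ,
\end{equation}
where $N_T(z)$ counts, with multiplicity, the times $t\in[0,T]$ at which $G^tz$ is a caustic point.

Let $\Sigma_{\rm e}$ and $\Sigma_{\rm h}$ be the sets of elliptic and of hyperbolic points of rank $n-1$. They are symplectic submanifolds of codimension two. We claim that ${\mathfrak m}$ is locally integrable on $T^*M-0$ and that
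\begin{equation}\label{MASLOV}
\int_{T^*M}{\mathfrak m}(X_\psi)=4\pi\Big(\int_{\Sigma_{\rm h}}\psi-\int_{\Sigma_{\rm e}}\psi\Big),\qquad\psi\in C_0^\infty(T^*M-0),
\end{equation}
all integrals being taken with respect to symplectic volume.

The claim is local. We use Eliasson's theorem (\cite{El}; see also \cite{MZ}): near a non-degenerate point there are symplectic coordinates $(\theta,I,y,\eta)$ in which the local orbits of $\Phi_t$ are those of the model system $(I_1,\dots,I_r,q_1,\dots,q_k)$. Put $\zeta_j=\eta_j+iy_j$. Up to sets of codimension four, $\Sigma_{\rm e}$ and $\Sigma_{\rm h}$ are the unions of the sets $\{\zeta_j=0\}$ over the elliptic and the hyperbolic blocks.

Let ${\mathfrak m}_0$ be defined like ${\mathfrak m}$, but in the trivialization given by these coordinates. The determinant now factors over the blocks. As a complex number, the Hamilton field of an elliptic block is $2i\zeta_j$, and that of a hyperbolic block is $-\bar\zeta_j$. A complex hyperbolic block gives the vectors $-(\bar\zeta_j,\bar\zeta_{j+1})$ and $(-\zeta_{j+1},\zeta_j)$, whose determinant is real. Hence
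$${\mathfrak m}_0=2\sum_{\rm elliptic}d\arg\zeta_j-2\sum_{\rm hyperbolic}d\arg\zeta_j .$$
Writing $\zeta_j=\sqrt{2s}\,e^{i\vartheta}$, we have $dy_j\,d\eta_j=ds\,d\vartheta$ and $X_\psi\vartheta=\partial_s\psi$. So $\int X_\psi\vartheta=-2\pi\int_{\zeta_j=0}\psi$, and (\ref{MASLOV}) holds for ${\mathfrak m}_0$.

The two trivializations differ by a smooth map from a ball into the connected group $Sp(2n,\R)$. The two versions of $\det{\mathcal W}$ are therefore homotopic as maps from the bundle of Lagrangian Grassmannians over the ball to the circle. Their quotient is thus $e^{i\sigma(z,L)}$ with $\sigma$ smooth and real, and ${\mathfrak m}-{\mathfrak m}_0=d[\sigma(z,L_z)]$. The function $\sigma(z,L_z)$ is locally bounded, and smooth off a finite union of subspaces of codimension at least two. By the homogeneity of each block, its gradient is bounded by a constant over the distance to these subspaces. So it belongs to $W^{1,1}_{\rm loc}$. Since $X_\psi$ is divergence free, it contributes nothing to the integral. This proves (\ref{MASLOV}).

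\subsubsection{End of the proof}
Take $\psi=\chi(H)$ with $0\le\chi\in C_0^\infty(0,\infty)$, $\chi\not\equiv0$. The symplectic volume is $H^{n-1}dH\,d\omega$, where $d\omega$ is Liouville measure on $S^*M$. It is invariant under $G^t$, and $N_T$ is homogeneous of degree zero. Averaging over $0\le t\le T$, using (\ref{STURM}), and integrating by parts in $H$, we get
$$\int\chi'(H)\,{\mathfrak m}(X_H)=-(n-1)\int_0^\infty\chi(s)s^{n-2}ds\cdot\frac{2\pi}T\int_{S^*M}N_T\,d\omega+{\mathcal O}(T^{-1}).$$
Take $\tau$ and $V$ from Lemma \ref{CAUS}(a), at a caustic point in $S^*M$. The set of $t\in[\tau,T-\tau]$ with $G^tz\in V$ has measure at most $2\tau N_T(z)$. So
$$2\tau\int_{S^*M}N_T\,d\omega\ge(T-2\tau)\,\omega(V\cap S^*M).$$
Letting $T\to\infty$, we see that the left side of (\ref{MASLOV}) is negative. Hence $\Sigma_{\rm e}$ is not empty.

The fields $X_{p_j}$ are tangent to the symplectic manifold $\Sigma_{\rm e}$, so $\PP|_{\Sigma_{\rm e}}$ has rank $n-1$ and its image contains a piece of hypersurface. The image under a $C^\infty$ map of the set where its rank is at most $n-2$ has Hausdorff dimension at most $n-2$ \cite[3.4.3]{Fe}. So some $z\in\Sigma_{\rm e}$ lies on a level with no point of rank less than $n-1$. A limit point of the orbit of $z$ then has rank exactly $n-1$, and by Lemma \ref{LEVEL}(a) it belongs to that orbit. The orbit is thus compact. \qed

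\section{The joint spectrum near a non-degenerate level}\label{SPEC}

We use the standard semiclassical calculus \cite{Zw}: elliptic estimates, Egorov's theorem, the sharp G\aa rding inequality, and the microlocally unitary quantization of local symplectic maps. Unmarked norms are $L^2$ norms, and $\WF$ is the semiclassical wave front set. For families depending on further parameters, $\WF$ and ${\mathcal O}(\h^\infty)$ are understood uniformly in those parameters.

In this section we fix a level $\PP^{-1}(b)$ whose singular points are non-degenerate, and a number $R$. Let
$$E_R=\operatorname{span}\{\phi_i:\ |\mu_i-b/\h|\le R\}.$$
By ellipticity of $\sum P_j^2$, these $\phi_i$ have $\lambda_i\asymp\h^{-1}$. A bounded family in $E_R$ is thus compactly microlocalized, with wave front set in $\PP^{-1}(b)$. Given $\nu\in\R^n$ with $|\nu-b/\h|\le R$, we put
$$Y_j=P_j-\nu_j .$$
The operator $\h Y_j$ is self-adjoint, with principal symbol $p_j-b_j$. Constants $C$ may depend on $R$, but not on $\nu$ or on the family considered.

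\subsection{Model states}

Let $z$ be a point of rank $r=n-k$ on the level, and $U$ an adapted chart at $z$. Let $F:L^2(M)\to L^2(\R^r_\theta\times\R^k_y)$ be an $\h$-Fourier integral operator quantizing the chart, microsupported in $U$ and microlocally unitary on $\{|\theta|,|I|,|w|<2\epsilon\}$. Fix a real $\gamma\in C_0^\infty(\{|\theta|<\epsilon\})$ with $\gamma(0)=1$. The oscillator
$${\mathcal H}=|D_\theta|^2+|\theta|^2+\h^{-1}\big(|\h D_y|^2+|y|^2\big)$$
has eigenvalues $2|\beta|+n$, $\beta\in{\mathbb N}^n$. Its normalized eigenfunctions $e_\beta$ are $\h^{-k/4}$ times Hermite functions of $(\theta,\h^{-1/2}y)$. We define
$$\psi_\beta=F^*\gamma e_\beta,\qquad |u|_0=\|\gamma Fu\|,\qquad |u|_1=\|{\mathcal H}^{1/2}\gamma Fu\| .$$
Expanding $\gamma Fu$ in the $e_\beta$ gives, for every $K\ge1$,
\begin{equation}\label{HERM}
|u|_0^2\le\sum_{|\beta|\le K}|\langle u,\psi_\beta\rangle|^2+K^{-1}|u|_1^2 .
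\end{equation}

\begin{lem}\label{MODEL}
For small $\h$ we have $\|\psi_0\|\ge c$ and $\|(P_j-b_j/\h)\psi_0\|\le C$. For each $\beta$,
$$|\langle u,\psi_\beta\rangle|\le C_\beta\,\h^{\frac{k(p-2)}{4p}}\|u\|_{L^p},\qquad2\le p\le\infty .$$
\end{lem}

\begin{proof}
The wave front set of $\gamma e_\beta$ lies in $\{|\theta|<\epsilon,\ I=0,\ w=0\}$, where $F$ is unitary. This gives the first bound. The symbol $p_j-b_j$ lies in the ideal generated by the $I_l$ and the quadratic monomials in $w$. Their quantizations are ${\mathcal O}(\h)$ on $\gamma e_0$, which gives the second.

For the third it suffices, by interpolation, to prove $\|\psi_\beta\|_{L^1}\le C\h^{k/4}$. A partition of unity in $\theta$ at scale $\h^{1/2}$ writes $\gamma e_\beta$ as a sum of ${\mathcal O}(\h^{-r/2})$ terms $\h^{r/4}g_l$, where
$$g_l=\h^{-n/4}\tilde g_l\big(\h^{-1/2}(\theta-\theta_l),\h^{-1/2}y\big)$$
and the $\tilde g_l$ are bounded in the Schwartz space. A product of $N$ pseudodifferential operators whose principal symbols vanish at the point $\theta=\theta_l$, $I=0$, $w=0$ is ${\mathcal O}(\h^{N/2})$ on $g_l$. If $x_l\in M$ is the projection of this point, Egorov's theorem therefore gives $\|(x-x_l)^\alpha F^*g_l\|\le C_\alpha\h^{|\alpha|/2}$. By Cauchy--Schwarz, $\|F^*g_l\|_{L^1}\le C\h^{n/4}$. Summing over $l$ gives $C\h^{(n-r)/4}$.
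\end{proof}

By Egorov's theorem, each point of the orbit of $z$ lies in the elliptic set of one of the non-negative pseudodifferential operators
\begin{equation}\label{TRANSL}
e^{-it\cdot Y}F^*\gamma^2F\,e^{it\cdot Y},\qquad t\in\R^n .
\end{equation}
If $O'=\{\Phi_t(z):|t|\le t_0\}$ is a bounded piece of the orbit, a finite sum of these operators, with times $t_l$, is elliptic on $O'$. The elliptic estimate then gives
\begin{equation}\label{PROP}
\|Au\|\le C\sum_l|e^{it_l\cdot Y}u|_0+{\mathcal O}(\h^\infty)
\end{equation}
for any fixed pseudodifferential operator $A$ of order zero and any bounded family $u\in E_R$ with $\WF(A)\cap\WF(u)\subset O'$. The same holds for $A=F$, with $\WF(F^*F)$ in place of $\WF(A)$.

\subsection{A positive commutator estimate}

\begin{lem}\label{APR}
Let $u\in E_R$ be a bounded family such that $\WF(u)\cap U$ is contained in $\{I=0,w=0\}$. Then
$$|u|_1\le C\Big(\|Fu\|+\sum_j\|FY_ju\|+\sum_j|Y_ju|_1\Big)+{\mathcal O}(\h^\infty).$$
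\end{lem}

\begin{proof}
A linear change of the $P_j$ only affects $C$, so we may use the normalization of \S\ref{ND}. We omit ${\mathcal O}(\h^\infty)$ errors. Put
$$v=Fu,\qquad v_j=FY_ju,\qquad m=\|v\|+\sum_j\|v_j\| .$$
The operators $Q_j=F\h Y_jF^*$ are self-adjoint. Where $F$ is unitary they have principal symbols $p_j-b_j$, and $Q_jv=\h v_j$ microlocally over $|\theta|<2\epsilon$. For $j\le r$ the symbol is $I_j$, so
\begin{equation}\label{DTH}
\|D_\theta\gamma v\|\le Cm .
\end{equation}

All symbols below are real and supported over the support of $\gamma$. They are tacitly cut off to a neighbourhood of $\{I=0,w=0\}$, which is harmless by the hypothesis on $\WF(u)$. We use the Weyl quantization. Call a symbol $s$ {\it negligible} if
$$|\langle\Op(s)v,v\rangle|\le C\h\Big(m^2+|u|_1\sum_j|Y_ju|_1\Big).$$
Multiples of $p_j-b_j$ are negligible, because $Q_jv=\h v_j$.

Next, $X_{p_j}s$ is negligible whenever $s=\gamma^2\Gamma s'$ with $s'$ smooth. Indeed $\Op(X_{p_j}s)=\frac i\h[Q_j,\Op(s)]+{\mathcal O}(\h)$, and $Q_j$ is self-adjoint, so
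$$|\langle\Op(X_{p_j}s)v,v\rangle|\le2|\langle\Op(s)v,v_j\rangle|+C\h m^2 .$$
Moreover $\Op(s)=\sum_l\pm\gamma\Op(w_l)\Op(s')\Op(w_l)\gamma+{\mathcal O}(\h)$, where $w_l$ runs over the variables occurring in $\Gamma$. The claim follows, since $\|\Op(w_l)\gamma v\|\le\h^{1/2}|u|_1$ and $\|\Op(w_l)\gamma v_j\|\le\h^{1/2}|Y_ju|_1$.

Since $\Gamma$ and $f_{\rm h}$ do not depend on $\theta$,
$$\gamma^2X_{f_{\rm h}}\Gamma=X_{f_{\rm h}}(\gamma^2\Gamma)-\sum_{j\le r}X_{I_j}\big(\gamma^2\Gamma\,\partial_{I_j}f_{\rm h}\big).$$
So $\gamma^2(f_{\rm e}+X_{f_{\rm h}}\Gamma)$ is negligible. It differs from $\gamma^2\Psi$ by multiples of the $I_j$, so $\gamma^2\Psi$ is negligible too. By (\ref{PSI}) and the sharp G\aa rding inequality,
$$\langle\Op(|w|^2)\gamma v,\gamma v\rangle\le2\langle\Op(\gamma^2\Psi)v,v\rangle+C\h m^2 .$$
With (\ref{DTH}) this gives $|u|_1^2\le C(m^2+|u|_1\sum_j|Y_ju|_1)$, and the lemma follows.
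\end{proof}

\subsection{Clusters of joint eigenvalues}

\begin{prop}\label{COUNT}
There are positive constants $\kappa,D,N,\h_0$ with the following property. If $\h<\h_0$, $|\nu-b/\h|\le R$, $0<\delta\le\kappa$, and $\ell\ge1$ is an integer with $(\delta/\kappa)^\ell\le\h^N$, then
$$\#\{i:\ |\mu_i-\nu|\le\delta\}\le D\ell^n .$$
In particular,
\begin{equation}\label{CLUSTER}
\#\{i:\ |\mu_i-\nu|\le\kappa\h^N\}\le D,\qquad\dim E_R\le C|\log\h|^n .
\end{equation}
\end{prop}

The first bound in (\ref{CLUSTER}) reflects the finite dimensionality of spaces of microlocal solutions, obtained from quantum normal forms in \cite{CP,VN,CV}. Logarithms in eigenvalue counts near critical levels go back to \cite{BPU,CP}. The proof below gives both bounds at once, for all ranks and types, and uses no quantum normal form.

\begin{proof}
We work in $E_{R+1}$. On each of the finitely many orbits of the level choose a point, with its operator $F$, states $\psi_\beta$ and seminorms. Let $C_0\ge1$ be the constant in (\ref{ABSORB}) below, which does not depend on $\kappa\le1$. Put $\kappa=1/(2C_0)$ and $K=8C_0^2$. Let $D$ be the total number of states $\psi_\beta$ with $|\beta|\le K$, over all the orbits.

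If no $N$ and $\h_0$ work, there is a sequence $\h\to0$, with parameters $\nu,\delta,\ell$, along which $(\delta/\kappa)^\ell={\mathcal O}(\h^\infty)$ and more than $D\ell^n$ of the $\mu_i$ lie within $\delta$ of $\nu$. In the span of the corresponding $\phi_i$ choose a unit vector $u$ such that $Y^\alpha u$ is orthogonal to the $D$ states for all $|\alpha|<\ell$. This is possible because there are at most $D\ell^n$ conditions. Put
$$u_\alpha=\kappa^{-|\alpha|}Y^\alpha u,\qquad\alpha\in{\mathbb N}^n .$$
Then $\|u_\alpha\|\le(\delta/\kappa)^{|\alpha|}\le1$. Hence, uniformly in all $\alpha$,
\begin{equation}\label{ORTH}
\langle u_\alpha,\psi_\beta\rangle={\mathcal O}(\h^\infty)\qquad(|\beta|\le K).
\end{equation}
For each orbit let $m_0=\sup_\alpha|u_\alpha|_0$ and $m_1=\sup_\alpha|u_\alpha|_1$. Both are finite. Since $Y_ju_\alpha$ is $\kappa$ times another member of the family, the exponential series gives
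\begin{equation}\label{EXP}
|e^{it\cdot Y}u_\alpha|_0\le e^{n|t|}m_0 .
\end{equation}
So if $m_0={\mathcal O}(\h^\infty)$ for an orbit, the operators (\ref{TRANSL}) show that the wave front set of the family $(u_\alpha)$ misses that orbit.

We prove that $m_0={\mathcal O}(\h^\infty)$ for every orbit $O$, by downward induction on the dimension. Suppose this is known for all orbits of dimension greater than $\dim O$. By Lemma \ref{LEVEL}(a), the family $(u_\alpha)$ satisfies the hypothesis of Lemma \ref{APR} in the chart of $O$. By (\ref{PROP}) and (\ref{EXP}), $\|Fu_\alpha\|\le Cm_0+{\mathcal O}(\h^\infty)$. Lemma \ref{APR} therefore gives
\begin{equation}\label{ABSORB}
m_1\le C_0m_0+C_0\kappa\,m_1+{\mathcal O}(\h^\infty),
\end{equation}
so $m_1\le2C_0m_0+{\mathcal O}(\h^\infty)$. Now (\ref{HERM}) and (\ref{ORTH}) give $m_0^2\le\frac12m_0^2+{\mathcal O}(\h^\infty)$, which completes the induction. Thus $\WF(u)$ is empty, contradicting $\|u\|=1$.

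For the first bound in (\ref{CLUSTER}) take $\ell=1$. For the second take $\delta=\kappa/2$ and $\ell=\lceil N\log_2\h^{-1}\rceil$, and cover the ball of radius $R$ by balls of radius $\delta$.
\end{proof}

\section{Blow-up along singular orbits and along caustics}

\subsection{Singular orbits: proof of Lemma \ref{BLOW}}

Put $\h=1/\lambda$ and take the model states at a point of $O$. By Lemma \ref{MODEL}, the component of $\psi_0$ orthogonal to $E_R$ has norm at most $C/R$. Fix $R$ so large that the component in $E_R$ has norm bounded below. By (\ref{CLUSTER}), some basis element $\phi'\in E_R$, with joint eigenvalue $\mu'$, satisfies
$$|\langle\phi',\psi_0\rangle|\ge c|\log\h|^{-n/2}.$$
The last bound of Lemma \ref{MODEL} now gives the first assertion.

Suppose that $O$ is compact and elliptic. By Lemma \ref{LEVEL}(a) it is open and closed in its level. Choose a self-adjoint pseudodifferential operator $A$ which is microlocally the identity near $O$ and microlocally zero near the rest of the level. Since $A\psi_0=\psi_0+{\mathcal O}(\h^\infty)$, we have $\|A\phi'\|\ge c|\log\h|^{-n/2}$. The operators $[P_j,A]$ and $A^2-A$ vanish microlocally near the level. So $u=A\phi'/\|A\phi'\|$ satisfies
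$$(P-\mu')u={\mathcal O}(\h^\infty),\qquad Au=u+{\mathcal O}(\h^\infty).$$
Up to ${\mathcal O}(\h^\infty)$, $u$ is therefore a combination of the $\phi_i$ with $|\mu_i-\mu'|\le\kappa\h^N$. There are at most $D$ of these, by (\ref{CLUSTER}). One of them, say $\phi$, has $|\langle\phi,u\rangle|\ge(2D)^{-1/2}$, and hence $\|A\phi\|\ge c$.

We apply \S\ref{SPEC} to $\phi\in E_{R+1}$, taking for $\nu$ its joint eigenvalue, so that $Y_j\phi=0$. From (\ref{PROP}) with $O'=O$ we get $|\phi|_0\ge c$. The hypothesis of Lemma \ref{APR} holds by Lemma \ref{LEVEL}(a), so $|\phi|_1\le C$. By (\ref{HERM}) with a large fixed $K$, we have $|\langle\phi,\psi_\beta\rangle|\ge c$ for some $|\beta|\le K$. Lemma \ref{MODEL} gives $\|\phi\|_{L^p}\ge c\h^{-k(p-2)/(4p)}$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{ELL}.}
Let $z\in S^*M$ lie on the closed geodesic, of length $T$. Each $X_{p_j}(z)$ is tangent to $S^*M$ and fixed by $dG^T$. The Poincar\'e map does not have the eigenvalue $1$, whose multiplicity would be even. So each $X_{p_j}(z)$ is a multiple of $X_H(z)$. They do not all vanish, by Euler's identity. The geodesic is thus a compact orbit of dimension one. The Cartan subalgebra at $z$ commutes with the Poincar\'e map, whose centralizer in the symplectic group is a compact torus. So the orbit is elliptic, and Lemma \ref{BLOW} applies with $k=n-1$. \qed

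\subsection{Caustics: proof of Theorem \ref{GEN}}

\subsubsection{Choice of the eigenfunctions}
By Lemma \ref{GEOM}(i) and homogeneity there is a caustic point $z_0\in S^*M$. We use the coordinates of Lemma \ref{CAUS}. Choose concentric balls $W_1\Subset W_2\Subset W$ and $B_1\Subset B_2\Subset B$, with $B_1$ as in part (b) of that lemma. Let $A$ be a classical pseudodifferential operator of order zero, elliptic at $z_0$, whose microsupport meets $S^*M$ in a compact subset of $B_1\times W_1$.

By the local Weyl law, the Ces\`aro means of the bounded sequence $\|A\phi_i\|^2$ tend to the average of $|\sigma_A|^2$ over $S^*M$, which is positive. So $\|A\phi_i\|\ge c$ on a set of indices of positive lower density. We prove the theorem for all large $i$ in this set.

Put $\phi=\phi_i$, $\h=1/\lambda_i$ and $b=\h\mu_i$. Then $\phi$ is microlocalized on $S^*M\cap\PP^{-1}(b)$, uniformly in $i$. In particular $b\in B_1$ for large $i$. Take $\chi\in C_0^\infty(B\times W)$ equal to one on $B_2\times W_2$, and regard $u=\Op(\chi)\phi$ as a function on $\R^n$. By Schur's test,
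\begin{equation}\label{SCHUR}
\|u\|_{L^p}\le C\|\phi\|_{L^p},\qquad 1\le p\le\infty.
\end{equation}
Write $S=S(b,\cdot)$, cut off outside a neighbourhood of the $\xi$-support of $\chi$, and define $a(\xi)$ by
$${\mathcal F}_\h u=e^{-iS/\h}a,$$
where ${\mathcal F}_\h$ is the unitary semiclassical Fourier transform.

\begin{lem}\label{AMPL}
Uniformly for large $i$, all derivatives of $a$ are bounded, and $|a|\ge c$ on $W_1$.
\end{lem}

\begin{proof}
The operator $Z_j=x_j-(\partial_jS)(\h D)$ acts on the amplitude $a$ as $i\h\partial_{\xi_j}$. Near the support of $\chi$ its symbol is $\partial_jS(\PP,\xi)-\partial_jS(b,\xi)$, a smooth combination of the $p_l-b_l$. Since $(\h P_l-b_l)\phi=0$, for any symbol $s$ of order zero supported in the support of $\chi$ we get
\begin{equation}\label{ZJ}
Z_j\Op(s)\phi=\h\Op(s_j)\phi+{\mathcal O}(\h^\infty),
\end{equation}
where $s_j$ is a symbol of the same kind and the error is measured in the Schwartz space. By iteration $\|Z^\alpha u\|\le C_\alpha\h^{|\alpha|}$. So $a$ is bounded in every Sobolev space.

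Take $s=\chi$ in (\ref{ZJ}) and apply $e^{iS/\h}{\mathcal F}_\h$. For $\xi\in W_1$ we may replace $\phi$ by $u$ on the right, because $\chi=1$ near $\{b\}\times\overline{W_1}$. Stationary phase then gives
$$i\partial_ja(\xi)=s_j(\nabla S(\xi),\xi)\,a(\xi)+{\mathcal O}(\h),\qquad\xi\in W_1 .$$
By Gronwall's inequality the values of $|a|+\h$ on $W_1$ are mutually comparable. Finally $c\le\|A\phi\|\le C\|a\|_{L^2(W_1)}+{\mathcal O}(\h^\infty)$, by the choice of the microsupport of $A$. So $|a|\ge c$ on $W_1$.
\end{proof}

\subsubsection{Mass near the caustic}
Let $\h^{1/3}\le\rho\le\rho_0$, with $\rho_0$ small and fixed. Let $\xi_l$ be the centres of the $\asymp\rho^{1-n}$ disjoint balls in Lemma \ref{CAUS}(b). Fix a non-zero $f\in C_0^\infty(\{|\zeta|<1\})$ with $f\ge0$, and put
$$v=\sum_lv_l,\qquad{\mathcal F}_\h v_l=f\Big(\frac{\xi-\xi_l}\rho\Big)e^{-iS/\h}a .$$
By Plancherel's theorem and Lemma \ref{AMPL},
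\begin{equation}\label{V2}
\langle u,v\rangle\ge c\rho,\qquad\|v\|\le C\rho^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{V1}
\|v\|_{L^1}\le C\rho^{3/2}.
\end{equation}

Fix $l$, and rotate coordinates so that the first basis vector lies in the kernel of $\nabla^2S(\xi_l)$. Put $y=x-\nabla S(\xi_l)=(y_1,y')$ and $\xi=\xi_l+\rho\zeta$. Multiplication by $y_j$ acts on the amplitude $f(\zeta)a(\xi_l+\rho\zeta)$ as
$$i\h\rho^{-1}\partial_{\zeta_j}+\partial_jS(\xi_l+\rho\zeta)-\partial_jS(\xi_l).$$
We have $\h\rho^{-1}\le\rho^2$ and $\nabla\partial_1S(\xi_l)=0$. So on $|\zeta|\le1$ the coefficients of this operator, with all their derivatives, are ${\mathcal O}(\rho^2)$ for $j=1$ and ${\mathcal O}(\rho)$ for $j>1$. It follows that
$$\big\|(1+\rho^{-2}|y_1|+\rho^{-1}|y'|)^n\,v_l\big\|\le C\rho^{n/2}.$$
By Cauchy--Schwarz, $\|v_l\|_{L^1}\le C\rho^{n/2}\rho^{(n+1)/2}$. Summing over $l$ proves (\ref{V1}).

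\subsubsection{Conclusion}
Let ${\mathcal M}(t)=\int_{|u|>t}|u|^2dx$. Splitting $\langle u,v\rangle$ according to whether $|u|>t$, and using (\ref{V2}) and (\ref{V1}), we obtain
$$c\rho\le C{\mathcal M}(t)^{1/2}\rho^{1/2}+Ct\rho^{3/2}.$$
Take $t=c_1\rho^{-1/2}$ with $c_1$ small. As $\rho$ runs over its range, this gives
$${\mathcal M}(t)\ge ct^{-2}\qquad\text{for }\ t_0:=c_1\rho_0^{-1/2}\le t\le t_1:=c_1\h^{-1/6}.$$
Hence $\|u\|_{L^\infty}\ge t_1$. For $4<p<\infty$ we get $\|u\|_{L^p}^p\ge t_1^{p-2}{\mathcal M}(t_1)\ge ct_1^{p-4}$. Finally
$$\|u\|_{L^4}^4=2\int_0^\infty t\,{\mathcal M}(t)\,dt\ge c\log(t_1/t_0).$$
With (\ref{SCHUR}), this proves Theorem \ref{GEN}. \qed

\section{Extremal examples: proof of Theorem \ref{SHARP}}

In all the examples $P_1=\sqrt\Delta$, and the other $P_j$ generate an isometric action of $T^{n-1}$. The eigenvalue problem reduces to an equation $u''+Qu=0$, and it suffices to estimate real solutions. Where $Q>0$, put
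$$J=Q^{1/2}u^2+Q^{-1/2}u'^2,\qquad\omega=\tfrac12Q^{-3/2}Q' .$$
Then $(J+\omega uu')'=\omega'uu'$ and $|uu'|\le J/2$. On any interval where $|\omega|\le1$ it follows that
\begin{equation}\label{ADIA}
\sup J\le3\exp\Big(\int|\omega'|\Big)\inf J .
\end{equation}

We also use the classical estimate at a simple turning point (see \cite[Chapters 6 and 11]{Ol}). Suppose that $Q=\Theta^2q$ on $[-2,2]$, with $\Theta\ge c$, $\|q\|_{C^2}\le C$ and $|q|+|q'|\ge c$. Then
\begin{equation}\label{AIRY}
|u(x)|\le C\big(|q(x)|+\Theta^{-2/3}\big)^{-1/4}\|u\|_{L^2(-2,2)},\qquad|x|\le1 .
\end{equation}
Indeed, where $q\ge C\Theta^{-2/3}$, (\ref{ADIA}) gives $J\le C\Theta\|u\|^2$ by comparison with an interval on which $q\asymp1$. Gronwall's inequality carries the resulting bounds on $u$ and $u'$ across $\{|q|\le C\Theta^{-2/3}\}$. Beyond this set, the maximum principle gives exponential decay into the forbidden region.

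\subsection{Warped tori}

Let $d\ge1$ be an integer, and let $a>0$ be a function on $\R/2\pi\Z$ with $a'(x)=-\sin^{2d-1}x$. Its only critical points are $0$ and $\pi$. On $T^n=S^1_x\times T^{n-1}_y$ take the non-flat analytic metric
$$g=a(x)^{n-1}dx^2+a(x)|dy|^2 .$$
The joint eigenfunctions are $u(x)e^{im\cdot y}$, with
$$Q=\lambda^2a^{n-2}(a-E),\qquad E=|m|^2/\lambda^2 .$$
Put $\sigma=\frac16-\frac2{3p}$. We claim that for $4<p\le\infty$,
\begin{equation}\label{TORUS}
\|u\|_{L^p}\le C_p\Big(\lambda^\sigma+\lambda^{\frac1{d+1}(\frac12-\frac1p)}\Big)\|u\| .
\end{equation}

Let $s_0=\lambda^{-1/(d+1)}$. Cover the circle by intervals $\mathcal I$ whose doubles $2{\mathcal I}$ have bounded overlap, as follows. Two {\it central} intervals, of half-length $s\asymp s_0$, are centred at $0$ and $\pi$. Each of the others has half-length $s\ge cs_0$, and its double lies at distance $\asymp s$ from $\{0,\pi\}$. Put $\delta=\max(s^{2d},\sup_{2{\mathcal I}}|a-E|)$ and rescale $2{\mathcal I}$ to $[-2,2]$. The equation becomes $u''+\Theta^2qu=0$, where $\Theta=\lambda s\delta^{1/2}\ge c$, and $q=a^{n-2}(a-E)/\delta$ is bounded in $C^2$.

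If $\delta\ge C_1s^{2d}$ with $C_1$ large, then $|q|\asymp1$, and by (\ref{AIRY}) the rescaled $u$ is bounded on $[-1,1]$ by a multiple of its $L^2$ norm. Otherwise $\Theta\asymp\lambda s^{d+1}$. For a central interval $\Theta\asymp1$, and the same bound is elementary. For the other intervals $|q|+|q'|\ge c$, and (\ref{AIRY}) bounds the $L^p$ norm by $C_p\Theta^\sigma$ times the $L^2$ norm. In all cases, undoing the scaling,
$$\|u\|_{L^p({\mathcal I})}\le C_p\,s^{\frac1p-\frac12}(\lambda s^{d+1})^\sigma\|u\|_{L^2(2{\mathcal I})}.$$
The factor is largest at $s\asymp1$ or at $s\asymp s_0$. Summing over $\mathcal I$ gives (\ref{TORUS}).

If $d+1\ge3(p_0-2)/(p_0-4)$, the first term of (\ref{TORUS}) dominates for all $p\ge p_0$. This proves (b). For $p=\infty$ it is enough to take $d=2$.

If $d=1$, then (\ref{TORUS}) gives $\|\phi\|_{L^\infty}\le C\lambda^{1/4}$, and interpolation with $L^2$ gives the bounds in (a). The moment map is $(H,\eta)$, with $H^2=a^{1-n}\xi^2+a^{-1}|\eta|^2$. It is singular exactly where $\xi=0$ and $a'(x)=0$. There the rank is $n-1$ and the Hessian of $H$ in $(x,\xi)$ is invertible, so these points are non-degenerate. This proves (a).

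\subsection{A capped cylinder}

It suffices to prove (c) for $n=2$, since taking the product with a flat torus only multiplies the joint eigenfunctions by exponentials. Let $f$ be a smooth, even, convex function which vanishes exactly on $[-1,1]$ and equals $|x|-2$ for $|x|\ge3$. Put
$$g=a(x)(dx^2+dy^2),\qquad a=e^{-2f},\qquad(x,y)\in\R\times\R/2\pi\Z .$$
Each end is a punctured flat disc. Adding the two centres gives a smooth metric of non-negative curvature on $S^2$. The joint eigenfunctions are constant multiples of $u(x)e^{imy}$, where
$$u''+Qu=0,\qquad Q=\lambda^2a-m^2,\qquad\int u^2a\,dx=1 .$$
By smoothness at the poles, $u$ is bounded and $u'={\mathcal O}(e^{-|x|})$, and also $u={\mathcal O}(e^{-|x|})$ if $m\ne0$. We may assume $\lambda\ge2$, and by symmetry we consider only $x\ge0$.

\subsubsection{The oscillatory region}
Let $Q_0=Q(0)=\lambda^2-m^2$. We have $Q_0\ge c$. This is clear for $m=0$, and otherwise follows from
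$$Q_0\int_\R u^2=\int_\R\big(u'^2+\lambda^2(1-a)u^2\big)\ge c\int_\R u^2 .$$
On $[-1,1]$, $u$ is a sinusoid of frequency $Q_0^{1/2}$ and $L^2$ norm at most one. So $J(0)\le CQ_0^{1/2}$.

Let $x_*>1$ be the first positive point at which $\omega=-1$. It exists because $\omega\to-\infty$ as $Q$ decreases to zero. A star will denote values at $x_*$. In the area variable $s=\int_0^xa$, which ranges over a bounded interval, $Q$ is concave, since $dQ/ds=Q'/a=-2\lambda^2f'$. Also $Q/a$ is non-increasing. Therefore
$$\frac{Q_0-Q_*}{s_*}\le\frac{|Q'_*|}{a_*}=\frac{2Q_*^{3/2}}{a_*}\le2Q_*^{1/2}Q_0 .$$
So either $Q_*\ge Q_0/2$ or $Q_*^{1/2}\ge1/(4s_*)$. In both cases $Q_*\ge c$.

Since $0\le f'\le1$ and $f''\ge0$, we have $Q''\le2|Q'|$, and so $\omega'\le|Q'|Q^{-3/2}$. Hence $\int_0^{x_*}|\omega'|\le1+4Q_*^{-1/2}\le C$. By (\ref{ADIA}), $J\le CQ_0^{1/2}$ on $[0,x_*]$. Thus for $2\le p\le4$,
$$\int_0^{x_*}|u|^pa\,dx\le C\,{\mathcal J}_p,\qquad{\mathcal J}_p:=\int_0^{s_*}(Q_0/Q)^{p/4}\,ds .$$
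On $[0,s_*]$ we have $Q/Q_0\ge1-s/s_*$ by concavity, and $Q/Q_0\ge c\lambda^{-2}$. So
\begin{equation}\label{JP}
{\mathcal J}_p\le C_p\quad(p<4),\qquad{\mathcal J}_4\le C\log\lambda .
\end{equation}

\subsubsection{The tail}
Put $K=(Q_0/Q_*)^{1/2}$ and $\ell=Q_*^{-1/2}\le C$. The bound on $J(x_*)$ says that $u_*^2+\ell^2u_*'^2\le CK$. The function $u'^2+Qu^2$ has derivative $Q'u^2$ and tends to zero at infinity, so $\int_{x_*}^\infty|Q'|u^2\le CK\ell^{-2}$. Since $|Q'|/a$ is non-decreasing, $|Q'_*|=2\ell^{-3}$, and $Q/a$ is non-increasing, we obtain
\begin{equation}\label{TAIL}
\int_{x_*}^\infty u^2a\le CK\ell a_*,\qquad\int_{x_*}^\infty u'^2=-u_*u'_*+\int_{x_*}^\infty Qu^2\le CK/\ell .
\end{equation}
On $[x_*,x_*+1]$ we have $a\asymp a_*$, so (\ref{TAIL}) gives $u^2\le u_*^2+2\int|uu'|\le CK$ there. We claim that
\begin{equation}\label{TAILP}
\int_{x_*}^\infty|u|^pa\le CK^{p/2}\ell a_* .
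\end{equation}

If $Q(x_*+1)\le0$, then $u^2$ is convex and bounded beyond $x_*+1$, hence non-increasing. So $u^2\le CK$ on the whole tail, and (\ref{TAILP}) follows from (\ref{TAIL}). If $Q(x_*+1)>0$, then $Q_*\ge\int_{x_*}^{x_*+1}|Q'|\ge cQ_*^{3/2}$, so $\ell\asymp1$. Then (\ref{TAIL}) gives $u^2\le CK(1+x-x_*)$, while $a\le Ca_*e^{-2(x-x_*)}$, and (\ref{TAILP}) follows again.

Finally, $Q^{-1/2}$ is $1$-Lipschitz on $[0,x_*]$, because its derivative is $-\omega$. So $Q\le4Q_*$ and $a\ge a_*$ on an interval of length $c\ell$ to the left of $x_*$. The right side of (\ref{TAILP}) is therefore at most $C{\mathcal J}_p$. With (\ref{JP}) this proves (c). \qed

\begin{thebibliography}{BPU}

\bibitem[Ar]{Ar} V. I. Arnold, The Sturm theorems and symplectic geometry, Funct. Anal. Appl. 19 (1985), 251--259.

\bibitem[BPU]{BPU} R. Brummelhuis, T. Paul and A. Uribe, Spectral estimates around a critical level, Duke Math. J. 78 (1995), 477--530.

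\bibitem[BI]{BI} D. Burago and S. Ivanov, Riemannian tori without conjugate points are flat, Geom. Funct. Anal. 4 (1994), 259--269.

\bibitem[CP]{CP} Y. Colin de Verdi\`ere and B. Parisse, \'Equilibre instable en r\'egime semi-classique, I, Comm. Partial Differential Equations 19 (1994), 1535--1563; II, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 61 (1994), 347--367.

\bibitem[CV]{CV} Y. Colin de Verdi\`ere and S. V\~u Ng\d{o}c, Singular Bohr--Sommerfeld rules for 2D integrable systems, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 1--55.

\bibitem[Do]{Do} H. Donnelly, Bounds for eigenfunctions of the Laplacian on compact Riemannian manifolds, J. Funct. Anal. 187 (2001), 247--261.

\bibitem[Du]{Du} J. J. Duistermaat, Oscillatory integrals, Lagrange immersions and unfolding of singularities, Comm. Pure Appl. Math. 27 (1974), 207--281.

\bibitem[El]{El} L. H. Eliasson, Hamiltonian systems with Poisson commuting integrals, thesis, Stockholm, 1984; Normal forms for Hamiltonian systems with Poisson commuting integrals: elliptic case, Comment. Math. Helv. 65 (1990), 4--35.

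\bibitem[Fe]{Fe} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem[FR]{FR} J. A. Foxman and J. M. Robbins, The Maslov index and nondegenerate singularities of integrable systems, Nonlinearity 18 (2005), 2775--2794.

\bibitem[GT]{GT} J. Galkowski and J. A. Toth, Pointwise bounds for joint eigenfunctions of quantum completely integrable systems, Comm. Math. Phys. 375 (2020), 915--947.

\bibitem[Hu]{Hu} M. Hutchings, ECH capacities and the Ruelle invariant, arXiv:1910.08260.

\bibitem[MZ]{MZ} E. Miranda and N. T. Zung, Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 819--839.

\bibitem[Ol]{Ol} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem[Ru]{Ru} D. Ruelle, Rotation numbers for diffeomorphisms and flows, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.

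\bibitem[TZ1]{TZ1} J. A. Toth and S. Zelditch, Riemannian manifolds with uniformly bounded eigenfunctions, Duke Math. J. 111 (2002), 97--132.

\bibitem[TZ2]{TZ2} J. A. Toth and S. Zelditch, Norms of modes and quasi-modes revisited, in {\it Harmonic Analysis at Mount Holyoke}, Contemp. Math. 320, Amer. Math. Soc., 2003; arXiv:math/0202074.

\bibitem[TZ3]{TZ3} J. A. Toth and S. Zelditch, $L^p$ norms of eigenfunctions in the completely integrable case, Ann. Henri Poincar\'e 4 (2003), 343--368; arXiv:math/0208045.

\bibitem[VN]{VN} S. V\~u Ng\d{o}c, Formes normales semi-classiques des syst\`emes compl\`etement int\'egrables au voisinage d'un point critique de l'application moment, Asymptot. Anal. 24 (2000), 319--342.

\bibitem[WX]{WX} X. Wu and X. Xiao, Trace estimates and improved pointwise bounds for joint eigenfunctions, arXiv:2604.22197.

\bibitem[Zw]{Zw} M. Zworski, {\it Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

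\end{thebibliography}

\end{document}
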